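\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Regularity of amplituhedra]{Contractible fibers and applications to the regularity of amplituhedra}
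\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map with contractible fibers can carry a regular CW structure from its source to its target, as Bao and He showed for totally nonnegative flag varieties. We extend their method to maps that lower the dimensions of cells.

Our main application is that the momentum amplituhedron is a regular CW complex homeomorphic to a closed ball, with cells indexed by contracted Grassmannian forests. This proves a conjecture of Ferro, \L ukowski and Moerman for all stably Mandelstam-positive external data, and in particular for all totally positive flags. We also prove Lam's conjecture that the faces of the $m=2$ amplituhedron form a regular CW complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Maps with contractible fibers}
Bao and He \cite{BH} derived the regularity of totally nonnegative partial flag varieties from that of the full flag variety in two steps. They contracted the fibers of the projection by acyclic matchings, and then used cell-like approximation, in the form given in \cite{DHM}, to see that the image of a closed cell is a ball. The second step needs the map to be injective on the open cell.

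The maps that define amplituhedra are not injective on open cells, and they send some boundary cells into the interior. Our first result allows both features.

\begin{thmintro}[Theorem~\ref{thm:crit}]
Let $f$ be a semialgebraic map with contractible fibers from a compact regular CW complex onto a space $Y$ with smooth strata. Suppose that the preimage of each closed stratum is a closed cell, and that certain intervals in the poset of strata have free fundamental groups. Then $Y$ is a regular CW complex.
\end{thmintro}

No shelling is required, and the strata need not be known in advance to be cells.

\subsection{Amplituhedra}\label{sec:intro}
Let $2\le k\le n-2$, $A\in\Gr_{>0}(k-2,n)$ and $B\in\Gr_{>0}(k+2,n)$. The \emph{momentum amplituhedron} $\CM_{k,n}(A,B)$ is the image of
\[
\Phi=\Phi_{A,B}:\Gr_{\ge0}(k,n)\to\Gr(2,n)^2,\qquad C\mapsto(\la,\tl)=(C\cap A^\perp,\ C^\perp\cap B).
\]
It was introduced by Damgaard, Ferro, \L ukowski and Parisi \cite{DFLP} to describe tree amplitudes of $\mathcal N=4$ super Yang--Mills theory in momentum space. We use the formulation of \cite{Ga}.

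Write $\la,\tl$ as $n\times2$ matrices with rows $\la_i,\tl_i$. The planar Mandelstam variables are $S_I=\det\sum_{i\in I}\la_i^T\tl_i$, where $I$ is a cyclic interval with $2\le|I|\le n-2$. The data $(A,B)$ are \emph{Mandelstam-positive} if, for each $C\in\Gr_{>0}(k,n)$, all $S_I$ are positive in suitable bases of $\Phi(C)$. This is the usual requirement on the data \cite{DFLP,Ga}. We call $(A,B)$ \emph{stably Mandelstam-positive} if $(hA,hB)$ is Mandelstam-positive for all $h\in\GL_n(\R)$ near $1$.

Galashin \cite{Ga} proved that totally positive flags $A\subset B$, such as those coming from the moment curve, are Mandelstam-positive. They form an open set of flags, so they are stably Mandelstam-positive. The stable data also include the interior of the Mandelstam-positive locus, and are dense in that locus (Remark~\ref{rem:dense}). We make no claim about the remaining borderline data.

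Ferro, \L ukowski and Moerman \cite{FLM} proposed a list of all the boundaries of $\CM_{k,n}$, as a step towards showing that it is a ball. Moerman and Williams \cite{MW} restated the conjecture as follows: the boundaries are indexed by contracted Grassmannian forests, with an explicit dimension formula. Assuming this, they showed that the Euler characteristic is $1$.

\begin{thmintro}[Theorem~\ref{thm:mom}]
Let $(A,B)$ be stably Mandelstam-positive. Then all fibers of $\Phi$ are contractible, and $\CM_{k,n}(A,B)$ is a regular CW complex homeomorphic to a closed ball of dimension $2n-4$. Its cells are the images of the positroid cells of contracted Grassmannian forests, and they have the predicted dimensions.
\end{thmintro}

In particular, the stratified homeomorphism type does not depend on $(A,B)$.

The closest earlier results concern the momentum-twistor amplituhedra $\mathcal A_{n,k,m}(Z)$. These are known to be balls for $m=1$ \cite{KW}, and for even $m$ when $Z$ is cyclically symmetric \cite{GKL1} or $n=k+m+1$ \cite{BGPZ}. For $n=k+m+1$ the fibers are convex, and \cite{BGPZ} deduces contractibility from this. Recently Lam \cite{La3} proved that $\mathcal A_{n,k,4}(Z)$ is always a ball. We share with his proof the use of the recognition theorem for polyhedral homology manifolds. His theorem concerns a different space and does not describe its faces, whereas we show that every closed face is a ball.

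The fibers of $\Phi$ are not subcomplexes, so acyclic matchings do not apply to them. Instead we remove BCFW bridges \cite{BCFW} until the first Mandelstam variable vanishes, at which moment the fiber splits as a product. We do this for a contractible family of removal schedules at once. The polygons that control the process come from Galashin's origami correspondence \cite{Ga}, which builds on \cite{KLRR,CLR}. We also use his ambient tiling theorem.

Our second application proves the topological part of the conjecture in \cite{La2}.

\begin{thmintro}[Theorem~\ref{thm:m2}]
For every positive $Z$, the face stratification of $\mathcal A_{n,k,2}(Z)$ is a regular CW complex.
\end{thmintro}

The positive geometry part of that conjecture is the subject of \cite{KPS}. A closed ball theorem for $m=2$ is due to Hernandez Juan \cite{HJ}; we know that preprint only through its description in \cite{La3}.

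\section{Cell-like maps and regularity}

\subsection{Some topological results}
A \emph{polyhedron} is a space homeomorphic to a finite simplicial complex. Compact semialgebraic sets are polyhedra, hence neighborhood retracts. We call a continuous surjection of polyhedra \emph{cell-like} if its fibers are contractible polyhedra. We use the following facts.

\begin{enumerate}
\item[(T1)] If $f:X\to Y$ is cell-like, then $f^{-1}(U)\to U$ is a homotopy equivalence for every open $U\subset Y$ \cite{Lac}. If $X$ is a closed $m$-manifold, then $Y$ is a homology $m$-manifold \cite[\S26]{Dav}.
\item[(T2)] A finite simplicial complex that is a homology $m$-manifold is a topological manifold if $m\le2$, or if $m\ge3$ and all vertex links are simply connected \cite[\S10.4]{Da}.
\item[(T3)] A closed manifold homotopy equivalent to a sphere is a sphere. A compact contractible manifold bounded by a sphere is a ball. See \cite[\S10.3]{Da} and \cite[Theorem~3.10]{GKL2}.
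\item[(T4)] If $q$ is a cell-like map from the boundary of a closed $d$-ball onto a $(d-1)$-sphere, then collapsing the fibers of $q$ gives a closed $d$-ball \cite[Corollary~2.33]{DHM}.
\item[(T5)] Let $D\subset Y\subset\R^N$ be compact semialgebraic sets and $p<\infty$. There is a semialgebraic $C^p$ function $\rho\ge0$ on $\R^N$ with zero set $D$ \cite[Appendix~C]{DM}. There is a triangulation of $Y$ in which $\rho$ is affine on each simplex \cite[Chapter~4]{Co}.
\end{enumerate}

\subsection{Posets}\label{sec:posets}
Let $\Delta(Q)$ denote the order complex of a finite poset $Q$. We say that $Q$ is \emph{$\pi_1$-free} if every component of $\Delta(Q)$ has free fundamental group. We record two standard observations.

(a) {\it If $\phi:Q\to Q$ preserves the order and there is $b\in Q$ with $\sigma\ge\phi(\sigma)\le b$ for all $\sigma$, then $\Delta(Q)$ is contractible.}

Indeed, comparable poset maps are homotopic.

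(b) {\it If $Q$ is the union of two upper sets, each empty or contractible, then $Q$ is $\pi_1$-free.}

Every chain lies in one of the two sets. So $\Delta(Q)$ is empty, contractible, or homotopy equivalent to the suspension of their intersection.

\subsection{The criterion}
Let $X$ be a compact semialgebraic set with a regular CW structure whose cells are semialgebraic. Let $\{\Pi_\tau\}_{\tau\in\CP}$ be some of its open cells, ordered by inclusion of closures. Let $f:X\to Y\subset\R^N$ be a continuous semialgebraic surjection, and let $Y=\bigsqcup_{\tau\in\CP}Y_\tau$ be a partition.

\begin{thm}\label{thm:crit}
Suppose that
\begin{enumerate}
\item the fibers of $f$ are contractible;
\item $f^{-1}(\bigcup_{\sigma\le\tau}Y_\sigma)=\overline{\Pi}_\tau$ for all $\tau$;
\item every $Y_\tau$ is a smooth submanifold of $\R^N$;
\item $\CP_{<\tau}$ and the open intervals $(v,\tau)$, with $v$ minimal in $\CP$, are $\pi_1$-free for all $\tau$.
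\end{enumerate}
Then the $Y_\tau$ are the cells of a regular CW structure on $Y$ with face poset $\CP$.
\end{thm}

\begin{proof}
Put $\bar Y=f(\overline\Pi_\tau)$ and $D=\bigcup_{\sigma<\tau}Y_\sigma$. By (2), these are compact semialgebraic sets and $\bar Y=Y_\tau\sqcup D$. By induction, $D$ is a regular CW complex, so $D\cong\Delta(\CP_{<\tau})$. We must show that $\bar Y$ is a ball with boundary $D$.

(a) {\it For every open $U\subset\bar Y$, the inclusion $U\cap Y_\tau\to U$ is a homotopy equivalence.}

By (2), $f^{-1}(Y_\tau)\supset\Pi_\tau$. So $f^{-1}(U\cap Y_\tau)$ and $f^{-1}(U)$ are open in the ball $\overline\Pi_\tau$ and have the same intersection with its interior. A manifold with boundary is homotopy equivalent to its interior. Now (T1) gives (a).

It follows that $Y_\tau$ is contractible and dense in $\bar Y$. Let $d$ be its dimension. If $d=0$, we are done. Otherwise $D\ne\emptyset$, since a closed manifold of positive dimension is not contractible.

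Choose $\rho$ and a triangulation of $\bar Y$ as in (T5), with $p\ge d$. Then $D$ is a full subcomplex. Let $D'$ be the full subcomplex on the other vertices. By Sard's theorem, $\rho|_{Y_\tau}$ has a regular value $\epsilon$ with $0<\epsilon<\min_{D'}\rho$. So $W=\bar Y\cap\{\rho\ge\epsilon\}$ is a compact manifold with boundary $\Sigma=\bar Y\cap\{\rho=\epsilon\}$.

Each point of $\Sigma$ lies on a unique segment joining $D$ to $D'$ within a simplex. Let $q:\Sigma\to D$ send it to the end of that segment. Then $\bar Y\cap\{\rho\le\epsilon\}$ is the mapping cylinder of $q$. In particular $W\simeq Y_\tau$ is contractible, so $\Sigma$ has the homology of a $(d-1)$-sphere.

(b) {\it The map $q$ is cell-like.}

Let $y$ lie in the interior of a simplex $s$ of $D$, and let $U$ be the open star of $s$ in $\bar Y$. Then $q^{-1}(y)\cong\operatorname{lk}(s)\cap D'\simeq U\setminus D$, which is contractible by (a).

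(c) {\it Both $D$ and $\Sigma$ are $(d-1)$-spheres.}

By (T1), $D$ is a homology $(d-1)$-manifold homotopy equivalent to $\Sigma$. The link of a vertex $\sigma$ of $\Delta(\CP_{<\tau})$ is the join $\Delta(\CP_{<\sigma})*\Delta((\sigma,\tau))$. If $\sigma$ is not minimal, the first factor is a nonempty sphere, so the link is a suspension. Together with (4), this shows that $D$ and all these links have free fundamental groups. A free group with trivial abelianization is trivial. So $D$ is simply connected if $d\ge3$, and the links, being homology $(d-2)$-spheres, are simply connected if $d\ge4$. Now (T2) and (T3) give (c).

By (T3), $W$ is a ball. A collar of $\Sigma$ identifies $\bar Y$ with the quotient of $W$ that collapses the fibers of $q$. So $\bar Y$ is a ball by (T4). Its boundary sphere misses the manifold $Y_\tau$. It therefore lies in the $(d-1)$-sphere $D$, and so equals $D$.
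\end{proof}

We shall verify condition (3) by constructing sections.

\begin{lem}\label{lem:retract}
Let $f:\Pi\to V$ be a smooth map of manifolds. Suppose that for each $x\in\Pi$ there are an open set $U\ni f(x)$ in $V$ and a smooth map $s:U\to\Pi$ such that $s(f(x))=x$ and $f\circ s$ is the identity on $U\cap f(\Pi)$. Then $f(\Pi)$ is a smooth submanifold, and $f$ is a submersion onto it.
\end{lem}

\begin{proof}
The map $r=f\circ s$ is a smooth retraction of $U\cap r^{-1}(U)$ onto $U\cap f(\Pi)$. The image of a smooth retraction is a submanifold \cite[\S1.13]{KMS}. The sections show that $f$ is a submersion onto it.
\end{proof}

\section{Totally nonnegative Grassmannians}

We refer to \cite{La1} for positroids, and to \cite{Ka} for the classical results of Gantmacher and Krein on sign variation.

\subsection{Cells and sign variation}\label{sec:var}
A subspace $C\in\Gr(k,n)$ is \emph{nonnegative} (resp.\ \emph{positive}) if it lies in $\Gr_{\ge0}(k,n)$ (resp.\ $\Gr_{>0}(k,n)$). Its matroid $\CB(C)$ is the set of $k$-subsets indexing nonzero Pl\"ucker coordinates. The nonnegative subspaces with a given matroid form a positroid cell, which is a smooth manifold. Closure of cells corresponds to inclusion of matroids, and the cells form a regular CW complex \cite{GKL2}.

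Let $\var(u)$ be the number of sign changes of $u\in\R^n$, ignoring zeros, with $\var(0)=-1$. Put $\alt(u)_i=(-1)^iu_i$.
\begin{itemize}
\item If $C$ is nonnegative, then $\var(u)\le k-1$ for $u\in C$. If $C$ is positive, then $\var(v)\ge k$ for nonzero $v\in C^\perp$.
\item The \emph{duality} $C\mapsto\alt(C^\perp)$ preserves nonnegativity and positivity.
\item If $C$ is nonnegative, so is the subspace of its vectors that vanish on an initial or final segment of $[n]$. Hence $C$ has nonnegative subspaces of every smaller dimension.
\item Invertible totally nonnegative matrices do not increase $\var$, and preserve nonnegativity and positivity. Totally positive matrices send nonnegative subspaces to positive ones.
\end{itemize}
We fix the family $h_s=\exp\big(s\sum_i(E_{i,i+1}+E_{i+1,i})\big)$, which is totally positive for $s>0$.

Extend vectors by $u_{i+n}=(-1)^{k-1}u_i$. The resulting \emph{rotation} of indices preserves nonnegativity and is compatible with duality. For $u\ne0$, the number of sign changes per period is the least integer that is at least $\var(u)$ and is congruent to $k-1$ modulo $2$.

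(a) {\it The function $\var$ is not constant on the nonzero vectors of a $2$-plane.}

Let $i$ be the first coordinate that is not identically zero on the plane. Choose $u\ne0$ and $u'$ in the plane with $u_i=0\ne u_i'$. For small $\epsilon$, one of $u\pm\epsilon u'$ has more sign changes than $u$.

\subsection{Oscillating subspaces}\label{sec:osc}
A subspace $\la\subset\R^n$ is \emph{$k$-oscillating} if $\dim\la=\min(2,k)$ and $\var(u)\ge k-2$ for all nonzero $u\in\la$. This is an open condition. It is preserved by rotation and by inverses of totally nonnegative matrices.

For example, let $A\in\Gr_{>0}(k-2,n)$ and $C\in\Gr_{\ge0}(k,n)$. Then $C\cap A^\perp$ is $k$-oscillating. It has dimension exactly $2$ because it meets a nonnegative $(k-2)$-dimensional subspace of $C$ trivially.

Given a basis of a $2$-plane $\la$, we write $\<a,b\>$ for the minor in rows $a,b$.

\begin{lem}\label{lem:osc}
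Let $\la$ be $k$-oscillating and $\la\subset C\in\Gr_{\ge0}(k,n)$.
\begin{enumerate}
\item If $C'\subset C$ is nonnegative of codimension $c$, then the image of $\la$ in $C/C'$ has dimension $\min(2,c)$.
\item Let $k\ge2$ and $n\ge3$. If $C$ is positive, the minors $\<a,a+1\>$, $a\in[n]$, are nonzero and have a common sign.
\item Let $k\ge2$ and $n\ge3$. Along any path of such $(\la,C)$ with continuous bases, these minors are either all nonnegative or all nonpositive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $k\le2$, then $\la=C$. Let $k\ge3$. If $c\ge2$, sign variation gives $\la\cap C'=0$. If $c=1$, apply this to a nonnegative hyperplane of $C'$ to get $\la\not\subset C'$.

(2) Suppose that a nonzero $u\in\la$ has $u_2=0$ and $u_1u_3\ge0$. Then arbitrarily small perturbations of $u$ have at least $\var(u)+2\ge k$ sign changes. This is impossible, as $\Gr_{>0}(k,n)$ is open. So $u_2=0$ forces $u_1u_3<0$. Hence row $2$ of $\la$ is nonzero, and the vector $u_i=\<i,2\>$ gives $\<1,2\>\<2,3\>>0$. Now rotate.

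(3) Apply (2) to the image of the path under $h_s$, and let $s\to0$.
\end{proof}

\subsection{Gluing}\label{sec:glue}
An \emph{interval} is a nonempty proper cyclic interval of $[n]$. A \emph{chord} is an interval $I$ with $2\le|I|\le n-2$. For $C\in\Gr_{\ge0}(k,n)$, let $C_I=C\cap\R^I$, and let $C|_I$ be the projection of $C$ to $\R^I$. Their dimensions are the minimum and the maximum of $|K\cap I|$ over $K\in\CB(C)$. Put
\[
\kappa_C(I)=\dim C|_I-\dim C_I=k-\dim C_I-\dim C_{I^c}.
\]
This number is invariant under duality and under $I\mapsto I^c$. We call $I$ \emph{tight} if $\kappa_C(I)\le1$.

The following construction is the direct sum and $2$-sum decomposition of matroids; cf.\ \cite{CE}. Let $I=[1,j]$ be tight and $\kappa=\kappa_C(I)$. Put $k_1=\dim C|_I$ and $k_2=\dim C|_{I^c}$, so that $k_1+k_2=k+\kappa$. We define \emph{pieces} $C_1,C_2$ of dimensions $k_1,k_2$, and write $C=C_1*C_2$.

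If $\kappa=0$, take $C_1=C_I$ and $C_2=C_{I^c}$, so that $C=C_1\oplus C_2$.

If $\kappa=1$, insert a new index $e$ between $j$ and $j+1$. Choose $(p,q)\in C\setminus(C_I\oplus C_{I^c})$ and put
\[
C_1=C_I\oplus\R(p,1)\subset\R^{I\cup\{e\}},\qquad C_2=\R(1,q)\oplus C_{I^c}\subset\R^{\{e\}\cup I^c}.
\]
Then $e$ is neither a loop nor a coloop of either piece, and
\begin{equation}\label{eq:glue}
\begin{split}
C&=\{(u,u')\mid (u,a)\in C_1,\ (a,u')\in C_2\text{ for some }a\},\\
C^\perp&=\{(v,v')\mid (v,b)\in C_1^\perp,\ (-b,v')\in C_2^\perp\text{ for some }b\}.
\end{split}
\end{equation}
Let $\alpha,\beta$ be the nonnegative Pl\"ucker vectors of $C_I,C_{I^c}$, and let $\mathbf e$ be the new basis vector. The Pl\"ucker vectors of $C_1$, $C_2$ and $C$ are
\[
\alpha\wedge(p+\mathbf e),\qquad(\mathbf e+q)\wedge\beta,\qquad\alpha\wedge(p+q)\wedge\beta.
\]
So exactly one sign of $(p,q)$ makes the pieces nonnegative, and we always choose it. The pieces are then unique up to a common positive rescaling of the coordinate $e$. Locally they can be chosen continuously in $C$, as long as $k_1,k_2$ stay fixed. Conversely, \eqref{eq:glue} glues any two nonnegative subspaces in which $e$ is neither a loop nor a coloop into a nonnegative subspace.

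In both cases gluing is compatible with duality, and the matroid of $C$ determines and is determined by those of the pieces. There are natural surjections $C\to C_i$, $u\mapsto u^i$, with kernels $C_{I^c}$ and $C_I$. Every interval of the first piece, or its complement, is an ordinary interval $J\subset I$, and
\begin{equation}\label{eq:restrict}
(C_1)_J=C_J,\qquad C_1|_J=C|_J.
\end{equation}
The same holds for the second piece.

\subsection{Types}\label{sec:types}
The \emph{type} $\tau_C$ of $C$ records the tight intervals $I$ and the sets $\tau_C(I)=\{\dim C_I,\dim C|_I\}$. It depends only on $\CB(C)$. By \eqref{eq:restrict}, it determines the types of the pieces. For a type $\tau$, put
\[
\CB_\tau=\Big\{K\in\tbinom{[n]}{k}\ \Big|\ |K\cap I|\in\tau(I)\text{ for all tight }I\Big\}.
\]
Clearly $\CB(C)\subset\CB_{\tau_C}$. If $\CB(C)\subset\CB_\tau$, then every tight interval $I$ of $\tau$ is tight for $C$, and $\tau_C(I)\subset\tau(I)$. Hence
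\begin{equation}\label{eq:closure}
\CB(C)\subset\CB_\tau\iff\CB_{\tau_C}\subset\CB_\tau.
\end{equation}
We call $C$ \emph{full} if $\CB(C)=\CB_{\tau_C}$. Positive subspaces are full.

\begin{lem}\label{lem:full}
If $C_1$ and $C_2$ are full, then so is $C=C_1*C_2$.
\end{lem}

\begin{proof}
Let $K\in\CB_{\tau_C}$. Split it into $K\cap I$ and $K\cap I^c$. If $\kappa=1$, add $e$ to the part that is too small. This gives sets of sizes $k_1,k_2$. By \eqref{eq:restrict} they satisfy the conditions of the types of the pieces, so they are bases of the pieces. The formula for the Pl\"ucker vectors gives $K\in\CB(C)$.
\end{proof}

A type is \emph{prime} if no interval has $\kappa=0$ and no chord is tight. A subspace of nonprime type splits, after rotation, into two pieces with fewer than $n$ indices. For a prime type there are two cases. If $n\le3$, then $\min(k,n-k)\le1$ and the subspace is positive. If $n\ge4$, then $2\le k\le n-2$. In both cases the full subspaces of that type are the positive ones.

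\section{Fibers over admissible pairs}

\subsection{Admissible pairs}\label{sec:pairs}
Let $0\le k\le n$. A \emph{pair} $z=(\la,\tl)$ consists of $n\times2$ matrices of ranks $\min(2,k)$ and $\min(2,n-k)$ with $\la^T\tl=0$. We use the same letters for their column spans. The group $\GL_n(\R)$ acts by $gz=(g\la,g^{-T}\tl)$. Put
\[
F(z)=\{C\in\Gr_{\ge0}(k,n)\mid\la\subset C\subset\tl^\perp\},\qquad F^\circ(z)=F(z)\cap\Gr_{>0}(k,n).
\]
For an interval $I$, let $P_I=\sum_{i\in I}\la_i^T\tl_i$ and $S_I=\det P_I$. Note that $P_{I^c}=-P_I$. We call $z$ \emph{oscillating} if $\la$ is $k$-oscillating and $\alt(\tl)$ is $(n-k)$-oscillating.

\begin{defi}
An oscillating pair $z$ is \emph{admissible} if $F(z)\ne\emptyset$, all $S_I$ are nonnegative, and $S_I>0$ whenever $\kappa_C(I)\ge2$ for some $C\in F(z)$.
\end{defi}

\begin{thm}\label{thm:fiber}
Let $z$ be admissible. Then
\begin{enumerate}
\item all points of $F(z)$ have the same type, called the type of $z$;
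\item $F(z)$ contains a full subspace;
\item $F(z)$ is contractible.
\end{enumerate}
\end{thm}

We prove (1) and split nonprime pairs in \S\ref{sec:split}. We study the removal of bridges in \S\ref{sec:poly}, and complete the proof in \S\ref{sec:proof}.

\subsection{The ambient momentum amplituhedron}\label{sec:amb}
Let $2\le k\le n-2$, and write $[a,b]$ for the minors of $\tl$. We call $\<a,a+1\>$ and $[a,a+1]$, for $a\in[n]$, the \emph{brackets} of $z$. Their product is $S_{\{a,a+1\}}$. By duality, Lemma~\ref{lem:osc}(2),(3) apply to both kinds of bracket.

Following \cite{Ga}, let $\CK$ be the set of pairs such that all brackets are positive, $S_I>0$ for all chords $I$, and the rows of $\la$ and $\tl$ turn through the angles $(k-1)\pi$ and $(k+1)\pi$ in one period. It is open in the space of pairs.

Suppose that the brackets are positive and that the two angles are $r\pi$ and $\tilde r\pi$. Then the nonzero vectors of $\la$ change sign $r$ times per period, and those of $\alt(\tl)$ do so $n-\tilde r$ times. So the pairs in $\CK$ are oscillating. Conversely, an oscillating pair with positive brackets and $F(z)\ne\emptyset$ has the required angles. With Lemma~\ref{lem:osc}(3), we obtain:

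(a) {\it If $z$ is oscillating, $F(z)\ne\emptyset$ and $S_I>0$ for all chords, then $z\in\CK$, possibly after exchanging the two columns in both matrices.}

We need one consequence of Galashin's theorem that the BCFW cells tile the ambient momentum amplituhedron.

\begin{thm}[\cite{Ga}]\label{thm:Ga}
The pairs $z\in\CK$ with $F(z)\ne\emptyset$ are dense in $\CK$.
\end{thm}

By compactness of $\Gr_{\ge0}(k,n)$, we get $F(z)\ne\emptyset$ for all $z\in\CK$. Since $h_sF(h_s^{-1}z)\subset F^\circ(z)$ and $\CK$ is open, it follows that
\begin{equation}\label{eq:nonempty}
F^\circ(z)\ne\emptyset\quad\text{for all }z\in\CK.
\end{equation}

\subsection{Splitting}\label{sec:split}
Let $z$ be admissible and $C\in F(z)$. Let $I$ be an interval, which we rotate to $[1,j]$, and put $\kappa=\kappa_C(I)$.

\subsubsection{The type}
We first prove Theorem~\ref{thm:fiber}(1).

(a) {\it The rank of $P_I$ is $\min(2,\kappa)$.}

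For $\kappa\ge2$ this is admissibility. Let $\kappa\le1$. The matrix $P_I$ represents the form $\beta(u,v)=\sum_{i\in I}u_iv_i$ on $\la\times\tl$. On $C\times C^\perp$ this form has rank $\kappa$, and its left kernel is the nonnegative subspace $C_I\oplus C_{I^c}$. By Lemma~\ref{lem:osc}(1), $\la$ surjects onto the quotient by this kernel. The same holds for $\tl$ by duality. This proves (a).

(b) {\it If $\kappa\le1$, then $\dim C_I$ depends only on $z$.}

If $k\le2$, then $C=\la$. Let $k\ge3$. Choose a nonzero $u\in\la$ with $\beta(u,\tl)=0$ and $\var(u)\ge k-1-\kappa$. This is possible by (a) if $\kappa=1$, and by \S\ref{sec:var}(a) if $\kappa=0$. The choice does not involve $C$. By the proof of (a), $u\in C_I\oplus C_{I^c}$. So
\[
k-1-\kappa\le\var(u)\le\var(u|_I)+\var(u|_{I^c})+1\le\dim C_I+\dim C_{I^c}-1=k-1-\kappa.
\]
Equality holds throughout, and hence
\begin{equation}\label{eq:dim}
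\var(u|_I)=\dim C_I-1.
\end{equation}
This proves (b), and Theorem~\ref{thm:fiber}(1) follows.

\subsubsection{The pieces}
Suppose that $I$ is tight, and write $C=C_1*C_2$. Applying the surjections $C\to C_i$ and $C^\perp\to C_i^\perp$ to the columns of $z$ gives matrices $z^i=(\la^i,\tl^i)$. If $\kappa=0$, these consist of the rows of $z$ in $I$ and in $I^c$. If $\kappa=1$, then $z^1$ has an additional row $(\la_e,\tl_e)$ and $z^2$ has the additional row $(\la_e,-\tl_e)$, where
\begin{equation}\label{eq:edge}
\la_e^T\tl_e=-P_I\ne0.
\end{equation}

\begin{prop}\label{prop:split}
The $z^i$ are admissible pairs. They do not depend on $C$, up to replacing $(\la_e,\tl_e)$ by $(c\la_e,c^{-1}\tl_e)$ with $c>0$. Gluing is a homeomorphism $F(z^1)\times F(z^2)\to F(z)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:osc}(1), $\la^1$ has rank $\min(2,k_1)$. We claim that
\[
\var(u)\le\var(u^1)+k-k_1\quad\text{for all }u\in C.
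\]
If $\kappa=1$ and $u_e\ne0$, then $\var(u)\le\var(u^1)+\var(u^2)$ and $\var(u^2)\le k_2-1=k-k_1$. Otherwise $u|_{I^c}$ lies in $C_{I^c}$, which has dimension $k-k_1$, and $\var(u)\le\var(u^1)+\var(u|_{I^c})+1$. This proves the claim. So $\la^1$ is $k_1$-oscillating. By symmetry and duality, $z^1$ and $z^2$ are oscillating pairs.

For independence of $C$, we may assume that $\kappa=1$ and $k\ge3$. Equation \eqref{eq:edge} determines the new row up to a scalar $c\ne0$. Suppose that both signs of $c$ occur, for two points of $F(z)$. Let $u\in\la$ with $u_e\ne0$. Then $u|_I\ne0$, because $e$ is not a coloop. The vectors $(u|_I,\pm u_e)$ have $\var(u|_I)$ and $\var(u|_I)+1$ sign changes, and both numbers lie in $\{k_1-2,k_1-1\}$. So $\var(u|_I)=k_1-2\ge0$. By \eqref{eq:dim}, the same equality holds for nonzero $u\in\la$ with $u_e=0$. Thus $\la|_I$ is a $2$-plane contradicting \S\ref{sec:var}(a).

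Every point of $F(z)$ is therefore glued from points of $F(z^1)$ and $F(z^2)$. These points are unique, since $\la_e$ fixes the scale of the coordinate $e$. Conversely, any two points of these fibers can be glued: $e$ is not a loop because $\la_e\ne0$, and not a coloop because $\tl_e\ne0$. The result lies in $F(z)$ by \eqref{eq:glue}. So gluing is a continuous bijection of compact Hausdorff spaces.

Finally, $S_J(z^1)=S_J(z)$ for $J\subset I$. Every point of $F(z^1)$ is a piece of a point of $F(z)$, so \eqref{eq:restrict} shows that $z^1$ is admissible. The same argument applies to $z^2$.
\end{proof}

\subsection{Removing bridges}\label{sec:poly}
In this subsection $2\le k\le n-2$. Put $y_i(t)=1+tE_{i+1,i}$, $C_0=\R^{[1,k]}$ and $N=k(n-k)$. By \cite{MR}, there is a word $i_1,\dots,i_N$ such that
\begin{equation}\label{eq:param}
\R_{>0}^N\to\Gr_{>0}(k,n),\qquad\theta\mapsto y_{i_1}(\theta_1)\cdots y_{i_N}(\theta_N)C_0
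\end{equation}
is a homeomorphism.

Identify row vectors with complex numbers. Let $\pr$ be the real linear map from $2\times2$ matrices to $\mathbb C$ with $\pr(a^Tb)=\bar ab$. Its kernel consists of the symmetric traceless matrices, whose determinants are nonpositive. For a pair $z$, put $X_j=\sum_{i\le j}\la_i^T\tl_i$ and $p_j=\pr(X_j)$, so that $X_0=X_n=0$. Let $w_z$ be the winding number function of the closed polygon $p_0,\dots,p_n$. It is defined almost everywhere on $\mathbb C$.

Replacing $z$ by $z'=y_i(t)^{-1}z$ changes only $X_i$, which becomes $X_i+t\la_i^T\tl_{i+1}$. Let $p_i'$ be its projection. Then $w_z-w_{z'}$ is the sum of the winding number functions of the triangles $(p_{i-1},p_i,p_i')$ and $(p_i,p_{i+1},p_i')$. Their signed areas are
\begin{equation}\label{eq:area}
\tfrac t2\,|\la_i|^2\,[i,i+1]\qquad\text{and}\qquad\tfrac t2\,|\tl_{i+1}|^2\,\<i,i+1\>.
\end{equation}

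(a) {\it If $z$ is oscillating with positive brackets and $F^\circ(z)\ne\emptyset$, then $w_z\ge0$.}

Write $C\in F^\circ(z)$ as in \eqref{eq:param}, and remove the factors continuously from the left, from both $C$ and $z$. The pair stays oscillating and the subspace stays nonnegative. By Lemma~\ref{lem:osc}(3) the brackets stay nonnegative, so by \eqref{eq:area} the winding function never increases. The final pair has $C_0$ in its fiber. So all its $\la_i^T\tl_i$ vanish, and its polygon is a point. This proves (a).

(b) {\it If $z\in\CK$, then its polygon is a simple closed curve.}

Let $Y,Y'$ lie on two sides of the polygon $X_0,\dots,X_n$. The side vectors have rank one, so $\det(Y-Y')$ is affine in each of the two points. At two vertices it is zero if they are equal or adjacent, and positive otherwise. As $n\ge4$, it is positive unless $Y,Y'$ lie on a common side. When it is positive, $\pr(Y)\ne\pr(Y')$. Also $\pr$ is injective on each side, since $\bar\la_i\tl_i\ne0$. This proves (b).

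\begin{prop}\label{prop:inward}
Let $z\in\CK$ and let $g$ be an invertible totally nonnegative matrix. If $F^\circ(g^{-1}z)\ne\emptyset$, then $g^{-1}z\in\CK$.
\end{prop}

\begin{proof}
The matrix $g$ is a product of positive diagonal matrices, matrices $y_i(t)$ with $t>0$, and their transposes. All of these preserve $\Gr_{>0}(k,n)$, so it suffices to treat one factor. Diagonal factors preserve $\CK$. Reversing the order of the rows and of the two columns reduces the transposes to the $y_i$. So let $g=y_i(t_0)$ and $z_t=y_i(t)^{-1}z$.

There is $t_1>t_0$ with $F^\circ(z_t)\ne\emptyset$ for $0\le t\le t_1$. These pairs are oscillating, and their brackets are positive by Lemma~\ref{lem:osc}(2) and continuity. The only $S_I$ that can change are
\[
\delta_j(t)=\det(X_i+t\la_i^T\tl_{i+1}-X_j),\qquad j\not\equiv i-1,i,i+1\pmod n.
\]
Suppose that $\delta_j(t)<0$ for some $0<t<t_1$. Multiplying $\la$ and $\tl$ on the right by matrices of positive determinant preserves all our hypotheses. So we may assume that the matrix in $\delta_j(t)$ is $\operatorname{diag}(1,-1)$. Then $p_j$ is an interior point of the common side of the two triangles for the move from $z$ to $z_{t_1}$. Both triangles have positive area, so they lie on opposite sides of it and cover a neighborhood of $p_j$. By (a) for $z_{t_1}$, we get $w_z\ge1$ near $p_j$. But by (b) and the Jordan curve theorem, $p_j$ lies in the closure of the exterior of the polygon, where $w_z=0$. This is a contradiction.

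So the affine function $\delta_j$ is positive at $0$ and nonnegative on $[0,t_1)$. Hence $\delta_j(t_0)>0$, and $z_{t_0}\in\CK$.
\end{proof}

The next lemma turns weak inequalities into strict ones.

\begin{lem}\label{lem:harmonic}
Let $C\in F(z)$ and $\kappa_C(I)\ge2$. If $S_I$ does not take both signs on the pairs $z'$ near $z$ with $C\in F(z')$, then $S_I(z)\ne0$.
\end{lem}

\begin{proof}
These pairs form a neighborhood of $z$ in the vector space $C^2\times(C^\perp)^2$. On that space $S_I$ is a nonzero polynomial, because the form $\beta$ has rank at least $2$. It is linear in each of the four columns, hence harmonic. A nonzero harmonic polynomial takes both signs near each of its zeros.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fiber}}\label{sec:proof}
We prove (2) and (3) by induction on $n$. For nonprime types they follow from Proposition~\ref{prop:split} and Lemma~\ref{lem:full}. For prime types with $n\le3$, the fiber is a single positive subspace. In the remaining case we may assume $z\in\CK$, by \S\ref{sec:amb}(a). Then \eqref{eq:nonempty} gives (2). It remains to prove (3) for $z\in\CK$, knowing it for nonprime types with the same $n$.

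\subsubsection{The stopping time}
Let $\theta\in\R_{\ge0}^N$. Extend the word in \eqref{eq:param} by $i_{N+1}=1$, and put $\theta_{N+1}=\infty$. For $t\ge0$, define
\[
g_\theta(t)=y_{i_1}(t_1)\cdots y_{i_{N+1}}(t_{N+1}),\qquad t_a=\min\big(\theta_a,\max(0,t-\theta_1-\dots-\theta_{a-1})\big).
\]
This is continuous and semialgebraic in $(\theta,t)$, and $g_\theta(t)^{-1}g_\theta(t')$ is totally nonnegative for $t\le t'$. Put
\[
z_\theta(t)=g_\theta(t)^{-1}z,\qquad T(\theta)=\inf\{t\ge0\mid z_\theta(t)\notin\CK\}.
\]
Since $\CK$ is open, $T$ is positive and lower semicontinuous. It is also finite. Otherwise, by \eqref{eq:area}, the integral of the winding function would tend to $-\infty$ along the last factor, contradicting \eqref{eq:nonempty} and \S\ref{sec:poly}(a).

(a) {\it The fiber of $z'=z_\theta(T(\theta))$ is contractible.}

The pair $z'$ is oscillating and is a limit of pairs in $\CK$. So $F(z')\ne\emptyset$ and all $S_I(z')\ge0$. Some chord has $S_I(z')=0$, since otherwise the brackets would be positive and $z'$ would lie in $\CK$.

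Let $C\in F(z')$, and let $z''$ be a pair near $z'$ with $C\in F(z'')$. For small $s>0$ we have $g_\theta(T(\theta))h_sz''\in\CK$ and $h_sC\in F^\circ(h_sz'')$. Proposition~\ref{prop:inward} gives $h_sz''\in\CK$. Letting $s\to0$, we find that all $S_I(z'')\ge0$. By Lemma~\ref{lem:harmonic}, $z'$ is admissible. It has a tight chord, so its type is not prime. This proves (a).

\subsubsection{Varying the schedule}
We now use all $\theta$ at once.

(b) {\it For every compact $Q\subset F^\circ(z)$, the inclusion $Q\to F(z)$ is null-homotopic.}

Let $C\mapsto\theta(C)$ be the inverse of \eqref{eq:param}. Choose a cube $\Theta=[0,R]^N$ containing $\theta(Q)$. Consider the semialgebraic set
\[
E=\{(\theta,C)\in\Theta\times F(z)\mid g_\theta(t)^{-1}C\text{ is nonnegative for }0\le t\le T(\theta)\}.
\]
It suffices to impose the condition for $t<T(\theta)$. So $E$ is compact, by lower semicontinuity of $T$. Its fiber over $\theta$ is $g_\theta(T(\theta))F(z_\theta(T(\theta)))$. By (a), the projection $E\to\Theta$ is cell-like. Hence $E$ is contractible by (T1).

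Let $C\in Q$ and $\theta=\theta(C)$. The subspace $g_\theta(t)^{-1}C$ is nonnegative up to the time $t=\theta_1+\dots+\theta_N$, when it equals $C_0$. At that time all $P_I$ vanish on $z_\theta(t)$, so $T(\theta)\le t$. Thus $(\theta(C),C)\in E$. The inclusion of $Q$ factors through $E$, which proves (b).

\subsubsection{The closed fiber}
For small $s>0$, we have $h_sz\in\CK$, and $h_sF(z)$ is a compact subset of $F^\circ(h_sz)$. By (b), $F(z)$ is null-homotopic in
\[
h_s^{-1}F(h_sz)=\{C\in\Gr(k,n)\mid\la\subset C\subset\tl^\perp,\ h_sC\text{ is nonnegative}\}.
\]
These compact sets decrease to $F(z)$ as $s\to0$. So one of them lies in a neighborhood that retracts onto $F(z)$. Therefore $F(z)$ is contractible, and Theorem~\ref{thm:fiber} is proved.

\section{Regularity theorem for momentum amplituhedra}

\subsection{The cells}\label{sec:cells}
Let $2\le k\le n-2$, and let $(A,B)$ be stably Mandelstam-positive. By \S\ref{sec:osc} and duality, $\Phi(C)$ is oscillating for every nonnegative $C$. In particular, $\Phi$ is smooth on a neighborhood of $\Gr_{\ge0}(k,n)$, and its fiber over a point $z$ of the image is $F(z)$. For $g\in\GL_n(\R)$ we have
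\begin{equation}\label{eq:equiv}
g^{-1}\Phi_{A,B}(gC)=\Phi_{g^TA,\,g^TB}(C).
\end{equation}

\begin{lem}\label{lem:adm}
Every point of $\CM_{k,n}(A,B)$ is admissible in suitable bases.
\end{lem}

\begin{proof}
Let $z$ be such a point, with any bases, and let $C\in F(z)$. Let $z'$ range over a small ball around $z$ in $C^2\times(C^\perp)^2$, and let $s>0$ be small. The group $\GL_n(\R)$ acts transitively on pairs, so $h_sz'=gz$ for some $g$ near $1$. Thus $h_sz'$ represents the image of the positive subspace $h_sC$ under the Mandelstam-positive data $(g^{-T}A,g^{-T}B)$.

So the values $S_I(h_sz')$ on chords are nonzero and have a common sign. By connectedness, this sign does not depend on $(s,z')$. Letting $s\to0$, we see that all $S_I(z')$ weakly have this sign. In particular, we can choose the bases of $z$ so that all $S_I(z)\ge0$. By Lemma~\ref{lem:harmonic}, $S_I(z)\ne0$ when $\kappa_C(I)\ge2$. This holds for every $C\in F(z)$.
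\end{proof}

Let $\tau$ be the type of an admissible pair. By Theorem~\ref{thm:fiber}(2), the full subspaces of type $\tau$ form a nonempty positroid cell $\Pi_\tau$, whose matroid is $\CB_\tau$. Suppose that the pair splits into pieces of types $\tau_1,\tau_2$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:full}, some point of $\Pi_\tau$ has full pieces. Since matroids are compatible with gluing, we get a smooth surjection
\begin{equation}\label{eq:cells}
\Pi_{\tau_1}\times\Pi_{\tau_2}\to\Pi_\tau,\qquad(C_1,C_2)\mapsto C_1*C_2,
\end{equation}
with fibers of dimension $\kappa$.

Let $\CP_{k,n}$ be the set of types in $\Gr_{\ge0}(k,n)$. By Lemma~\ref{lem:adm}, each is the type of an admissible pair. So $\CB_\tau$ determines $\tau$, and we order $\CP_{k,n}$ by inclusion of these sets.

A \emph{Grassmannian forest} is a planar forest in a disk whose internal vertices $v$ carry integers $h(v)$. Its positroid cell is obtained by placing $\Gr_{>0}(h(v),\deg v)$ at each vertex, gluing along the edges, and taking the direct sum over the trees. Each such cell comes from a unique \emph{contracted} forest \cite[\S3]{MW}. By Lemma~\ref{lem:full}, these cells consist of full subspaces. Conversely, repeated use of \eqref{eq:cells} builds each $\Pi_\tau$ from positive Grassmannians. Thus $\CP_{k,n}$ is identified with the set of contracted Grassmannian forests for $(k,n)$.

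The dimension statistic $d(\tau)$ of \cite{MW} is additive over trees. It is $r-1$ for a tree with $r\le2$ boundary vertices, and $1+\sum_v(m(v)-1)$ for any other tree. Here $m(v)=2\deg v-4$ if $2\le h(v)\le\deg v-2$, and $m(v)=\deg v-1$ otherwise. Equivalently,
\begin{equation}\label{eq:d}
d(\tau)=\begin{cases}n-1&\text{if $\tau$ is prime and $n\le3$},\\2n-4&\text{if $\tau$ is prime and $n\ge4$},\\d(\tau_1)+d(\tau_2)-\kappa&\text{if $\tau$ splits into smaller pieces.}\end{cases}
\end{equation}

\begin{thm}\label{thm:mom}
The fibers of $\Phi$ are contractible. The sets $\Phi(\Pi_\tau)$, for $\tau\in\CP_{k,n}$, are the cells of a regular CW structure on $\CM_{k,n}(A,B)$ with face poset $\CP_{k,n}$, and $\dim\Phi(\Pi_\tau)=d(\tau)$. In particular, $\CM_{k,n}(A,B)$ is a closed ball of dimension $2n-4$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:mom}}
Embed $\Gr(2,n)^2$ in a Euclidean space by orthogonal projection matrices. Let $Y_\tau$ be the set of points of $\CM_{k,n}(A,B)$ of type $\tau$. By Lemma~\ref{lem:adm} and Theorem~\ref{thm:fiber}, these sets form a partition, $Y_\tau=\Phi(\Pi_\tau)$, and the fibers are contractible. This is condition (1) of Theorem~\ref{thm:crit}. Condition (2) is \eqref{eq:closure}.

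\subsubsection{Smoothness}
The following statement is for arbitrary $0\le k\le n$.

(a) {\it Let $z$ be admissible of type $\tau$, and let $C\in F(z)\cap\Pi_\tau$. There is a smooth map $s$ from a neighborhood of $z$ in $(\R^{n\times2})^2$ to $\Pi_\tau$ such that $s(z)=C$, and $s(z')\in F(z')$ whenever $z'$ is admissible of type $\tau$.}

Suppose that $\tau$ is prime, so that $\Pi_\tau=\Gr_{>0}(k,n)$. Select columns forming bases of $\la$ and $\tl$, and complete the first basis to a basis of $C$. Given $z'$, replace the selected columns of $\la$ by those of $\la'$. Project the resulting span orthogonally onto the orthogonal complement of the selected columns of $\tl'$. This defines $s(z')$.

Otherwise, split $z$ into smaller pieces along $I$. By \eqref{eq:cells} and induction on $n$, there are maps $s_1,s_2$ for the pieces of $z$ and $C$. If $\kappa=0$, split the rows of $z'$ into $z'^1,z'^2$ and put $s(z')=s_1(z'^1)*s_2(z'^2)$.

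If $\kappa=1$, we use the same formula, but must choose the additional row. Fix an entry of $P_I$ that is nonzero at $z$. Suitable multiples of its column and row give smooth functions $\la_e(z'),\tl_e(z')$ that have the given values at $z$ and satisfy \eqref{eq:edge} whenever $P_I(z')$ has rank one. We claim that, for admissible $z'$ of type $\tau$ near $z$, they have the sign prescribed by Proposition~\ref{prop:split}.

Suppose that the sign is wrong along a sequence $z_r\to z$. Choose $C^{(r)}\in F(z_r)$. A subsequence converges to a point of $F(z)$. All these subspaces have type $\tau$, so their pieces converge after positive rescaling. Hence the prescribed rays $\R_{>0}\la_e$ for $z_r$ converge to the one for $z$. This is a contradiction, and (a) follows.

We apply (a) in smooth local bases on $\Gr(2,n)^2$. The nonzero $S_I$ keep their signs near a given point, so nearby points of $Y_\tau$ are admissible in these bases. By Lemma~\ref{lem:retract}, $Y_\tau$ is a smooth submanifold and $\Pi_\tau\to Y_\tau$ is a submersion. This gives condition (3).

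It also gives the dimensions. For prime $\tau$ with $n\ge4$, the set $F(z)\cap\Pi_\tau$ is open in a copy of $\Gr(k-2,n-4)$, so it has codimension $2n-4$ in $\Pi_\tau$. For prime $\tau$ with $n\le3$, it has codimension $n-1$. By Proposition~\ref{prop:split} and \eqref{eq:cells}, this codimension satisfies the recursion \eqref{eq:d}. So $\dim Y_\tau=d(\tau)$.

\subsubsection{The poset}
Identify a type $\sigma$ with $\CB_\sigma$. For $i\in[n]$ and $a\in\{0,1\}$, put
\[
\sigma^{i,a}=\{K\in\sigma\mid|K\cap\{i\}|=a\}.
\]

(b) {\it If $\sigma^{i,a}$ is nonempty, then it belongs to $\CP_{k,n}$.}

Scale the $i$th coordinate of a point of $\Pi_\sigma$ towards $0$ or $\infty$. One of the limits $C'$ has $\CB(C')=\sigma^{i,a}$. Since $\tau_{C'}(\{i\})=\{a\}$, equation \eqref{eq:closure} gives $\CB(C')\subset\CB_{\tau_{C'}}\subset\sigma^{i,a}$. This proves (b).

In particular, the minimal elements of $\CP_{k,n}$ are the singletons. Let $\tau$ be nonminimal. Call an index \emph{active} if it lies in some, but not all, members of $\tau$.

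Fix an active index $i$. The poset $(\CP_{k,n})_{<\tau}$ is the union of the upper sets $\{\sigma<\tau\mid\sigma^{i,a}\ne\emptyset\}$ for $a=0,1$. Each is contractible by \S\ref{sec:posets}(a), since $\sigma\ge\sigma^{i,a}\le\tau^{i,a}$.

Now let $v=\{K\}<\tau$. If only two indices are active, then $|\tau|=2$ and $(v,\tau)$ is empty. Otherwise there are active $i\ne j$ with $|K\cap\{i\}|=|K\cap\{j\}|=a$. By basis exchange, every $\sigma>v$ contains a basis that differs from $K$ by one exchange. That exchange cannot involve both $i$ and $j$. So $(v,\tau)$ is the union of its upper sets $\{\sigma\mid\sigma^{i,a}\ne v\}$ and $\{\sigma\mid\sigma^{j,a}\ne v\}$. Each is empty or contractible, as before.

By \S\ref{sec:posets}(b), condition (4) holds, and Theorem~\ref{thm:crit} applies. The prime type is the greatest element of $\CP_{k,n}$, so $\CM_{k,n}(A,B)$ is itself a closed cell. This proves Theorem~\ref{thm:mom}.

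\begin{rem}\label{rem:dense}
Let $(A,B)$ be any Mandelstam-positive data, and let $g$ be totally positive. By \eqref{eq:equiv} and Proposition~\ref{prop:inward}, $(g^TA,g^TB)$ is Mandelstam-positive. It is stably so, because the totally positive matrices form an open set. Taking $g=h_s$ with $s\to0$ shows that the stable data are dense among all Mandelstam-positive data.
\end{rem}

\subsection{An example}
Let $(k,n)=(3,6)$. Then $\Phi$ maps a $9$-ball onto an $8$-ball. The six open facets of $\Gr_{\ge0}(3,6)$ have prime type, so they map into the interior. By \eqref{eq:d}, the image has $15$ facets. Twelve come from trees with two internal vertices of degrees $3$ and $5$, and lie on the divisors $\<i,i+1\>=0$ and $[i,i+1]=0$. The other three come from trees with two vertices of degree $4$ and $h(v)=2$, and lie on $S_{\{i,i+1,i+2\}}=0$.

\section{Regularity theorem for $m=2$ amplituhedra}

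\subsection{The faces}
Let $k'\ge1$ and $Z\in\Gr_{>0}(k'+2,n)$. The amplituhedron $\mathcal A_{n,k',2}(Z)$ is identified with $\{C^\perp\cap Z\mid C\in\Gr_{\ge0}(k',n)\}$ \cite{KW}. Put $k=n-k'$ and $A=\alt(Z^\perp)$. By duality, we may regard it as the image of
\[
\Psi:\Gr_{\ge0}(k,n)\to\Gr(2,n),\qquad C\mapsto\la=C\cap A^\perp.
\]
Its \emph{faces} \cite{La2} are its nonempty intersections with the open positroid varieties of $\Gr(2,n)$. So two points lie in the same face when their rows have the same rank on every interval.

\begin{thm}\label{thm:m2}
The fibers of $\Psi$ are contractible, and the faces form a regular CW complex homeomorphic to a closed ball of dimension $2k'$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:m2}}
We again check the conditions of Theorem~\ref{thm:crit}.

\subsubsection{The cells}
By Lemma~\ref{lem:osc}(1), $\dim\la|_I=\min(2,\dim C|_I)$ for every interval $I$. So the face of $\Psi(C)$ records exactly the set $L$ of loops of $C$ and its \emph{blocks}, the maximal runs of cyclically consecutive nonloops that are parallel. There are $b\ge k$ blocks.

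Let $\CP$ be the set of data $\tau$ consisting of a subset $L\subset[n]$ and a partition of $[n]\setminus L$ into $b\ge k$ cyclic intervals. The $k$-subsets that avoid $L$ and meet each block at most once form a positroid. It is obtained from a uniform matroid by adding loops and adjacent parallel elements. Let $\Pi_\tau$ be its cell, and let $Y_\tau$ be the corresponding face. Then $\Psi(\Pi_\tau)\subset Y_\tau$. A nonnegative subspace lies in $\overline\Pi_\tau$ if and only if $L$ has rank $0$ and every block has rank at most $1$. This depends only on its face, which gives condition (2).

\subsubsection{The fibers}
Let $\la\in Y_\tau$. Its fiber consists of the nonnegative $C\supset\la$. Rotate so that no block wraps around, and choose a representative in each block. Every other row of $\la$ in a block is a positive multiple of the representative row. The same linear relations hold on every $C$ in the fiber. So restriction to the representatives identifies the fiber with
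\[
F=\{C\in\Gr_{\ge0}(k,b)\mid\mu\subset C\},
\]
where $\mu$ is the restriction of $\la$. This plane is $k$-oscillating, and its consecutive minors are nonzero.

If $b=k$, then $F=\Gr_{>0}(k,k)$ is a point. If $b>k$, we may assume by Lemma~\ref{lem:osc}(3) that all $\<a,a+1\>$ are positive. We adapt the flow of \cite{GKL1}, using the three-term operator that appears in T-duality; cf.\ \cite{Ga}. Define $H$ on $\R^b$ by
\[
(Hu)_a=\frac{u_{a-1}}{\<a-1,a\>}+\frac{u_{a+1}}{\<a,a+1\>}-\frac{\<a-1,a+1\>\,u_a}{\<a-1,a\>\<a,a+1\>},\qquad u_{a+b}=(-1)^{k-1}u_a.
\]
The linear relation among three consecutive rows gives $H\mu=0$. On $\bigwedge^k\R^b$, the induced derivation is irreducible and has nonnegative off-diagonal entries. So $\exp(tH)$ maps $\Gr_{\ge0}(k,b)$ into $\Gr_{>0}(k,b)$ for $t>0$. By the Perron--Frobenius theorem, it converges there uniformly to a constant map as $t\to\infty$. It preserves $F$. Hence $F$ is contractible and contains a positive subspace. This gives condition (1), and shows that $Y_\tau=\Psi(\Pi_\tau)$.

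\subsubsection{Smoothness}
Let $C\in\Pi_\tau$ lie over $\la$. Complete a basis of $\mu$ to a basis of the restriction of $C$ by $k-2$ fixed vectors. For $\la'$ near $\la$, take the span of these vectors and the restriction of $\la'$. Extend it by zero on $L$, and extend it on each block using the ratios of the entries in a column of $\la'$ that is nonzero there. This is a section as in Lemma~\ref{lem:retract}. So condition (3) holds, and
\[
\dim Y_\tau=\dim\Pi_\tau-(k-2)(b-k)=n+b-|L|-2k.
\]
For the greatest element of $\CP$ this equals $2k'$.

\subsubsection{The poset}
The poset $\CP$ is an upper set in the poset of rank $2$ positroids \cite{La2}. The nonempty open intervals of that poset are spheres \cite{Wi}. So it remains to consider $\CP_{<\tau}$.

Suppose that some basis of $\sigma$ omits $i$. Making $i$ a loop then gives an element $\sigma\setminus i\in\CP$, whose bases are the bases of $\sigma$ that omit $i$. For a nonloop $i$ of $\tau$, let $U_i$ be the upper set of those $\sigma<\tau$ that have a basis omitting $i$. If $U_i$ is nonempty, it is contractible, since $\sigma\ge\sigma\setminus i\le\tau\setminus i$.

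If a block of $\tau$ contains two indices $i,j$, then $\CP_{<\tau}=U_i\cup U_j$, and \S\ref{sec:posets}(b) applies. Otherwise, number the nonloops $1,\dots,b$. If $b=k$, then $\tau$ is minimal. If $b>k$, let $\phi_a$ be obtained from $\tau$ by merging $a$ and $a+1$, with indices modulo $b$. These are the maximal elements of $\CP_{<\tau}$, and they lie on the cycle
\[
\tau\setminus1<\phi_1>\tau\setminus2<\phi_2>\dots<\phi_b>\tau\setminus1.
\]
If $b=k+1$, this cycle is all of $\CP_{<\tau}$, which is therefore $\pi_1$-free. If $b\ge k+2$, the cycle lies in every $U_i$. Each upper set $U_i\cap U_j$ is then connected, because the cycle contains all the maximal elements. The $U_i$ cover $\CP_{<\tau}$, so it is simply connected by van Kampen's theorem.

This gives condition (4), and Theorem~\ref{thm:m2} follows.

\begin{thebibliography}{BCFW}

\bibitem[BH]{BH} H.~Bao and X.~He, \emph{Acyclic matchings on Bruhat intervals and applications to total positivity}, arXiv preprint, 2024.

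\bibitem[BGPZ]{BGPZ} P.~V.~M.~Blagojevi\'c, P.~Galashin, N.~Pali\'c and G.~M.~Ziegler, \emph{Some more amplituhedra are contractible}, Selecta Math. (N.S.) 25 (2019), article 8.

\bibitem[BCFW]{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, \emph{Direct proof of the tree-level scattering amplitude recursion relation in Yang--Mills theory}, Phys. Rev. Lett. 94 (2005), 181602.

\bibitem[CLR]{CLR} D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, Proc. Lond. Math. Soc. 126 (2023).

\bibitem[Co]{Co} M.~Coste, \emph{An introduction to o-minimal geometry}, Pisa, 2000.

\bibitem[CE]{CE} W.~H.~Cunningham and J.~Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980), 734--765.

\bibitem[DFLP]{DFLP} D.~Damgaard, L.~Ferro, T.~\L ukowski and M.~Parisi, \emph{The momentum amplituhedron}, arXiv:1905.04216.

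\bibitem[Dav]{Dav} R.~J.~Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem[DHM]{DHM} J.~F.~Davis, P.~Hersh and E.~Miller, \emph{Fibers of maps to totally nonnegative spaces}, arXiv:1903.01420 (numbering as cited in \cite{BH}).

\bibitem[Da]{Da} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, second edition, Springer, 2025.

\bibitem[DM]{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[FLM]{FLM} L.~Ferro, T.~\L ukowski and R.~Moerman, \emph{From momentum amplituhedron boundaries to amplitude singularities and back}, arXiv:2003.13704.

\bibitem[Ga]{Ga} P.~Galashin, \emph{Amplituhedra and origami, I: tree level}, arXiv:2410.09574.

\bibitem[GKL1]{GKL1} P.~Galashin, S.~N.~Karp and T.~Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. 397 (2022), 108123.

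\bibitem[GKL2]{GKL2} P.~Galashin, S.~N.~Karp and T.~Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. 35 (2022), 513--579.

\bibitem[HJ]{HJ} Hernandez Juan, \emph{Topology of amplituhedra}, preprint, 2026, hexagon:2611.01219v1.

\bibitem[Ka]{Ka} S.~N.~Karp, \emph{Sign variation, the Grassmannian, and total positivity}, J. Combin. Theory Ser. A 145 (2017), 308--339.

\bibitem[KW]{KW} S.~N.~Karp and L.~K.~Williams, \emph{The $m=1$ amplituhedron and cyclic hyperplane arrangements}, Int. Math. Res. Not. (2019), 1401--1462.

\bibitem[KLRR]{KLRR} R.~Kenyon, W.~Y.~Lam, S.~Ramassamy and M.~Russkikh, \emph{Dimers and circle patterns}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem[KPS]{KPS} J.~Koefler, D.~Pavlov and R.~Sinn, \emph{The $m=2$ amplituhedron is a positive geometry}, arXiv:2610.27903.

\bibitem[KMS]{KMS} I.~Kol\'a\v r, P.~W.~Michor and J.~Slov\'ak, \emph{Natural operations in differential geometry}, Springer, 1993.

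\bibitem[Lac]{Lac} R.~C.~Lacher, \emph{Cell-like mappings. I}, Pacific J. Math. 30 (1969), 717--731.

\bibitem[La1]{La1} T.~Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current developments in mathematics 2014, Int. Press, 2016, 51--152.

\bibitem[La2]{La2} T.~Lam, \emph{On the face stratification of the $m=2$ amplituhedron}, arXiv:2403.06948.

\bibitem[La3]{La3} T.~Lam, \emph{The amplituhedron is a ball}, arXiv:2612.04015.

\bibitem[MR]{MR} R.~J.~Marsh and K.~Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004), 212--242.

\bibitem[MW]{MW} R.~Moerman and L.~K.~Williams, \emph{Grass(mannian) trees and forests: variations of the exponential formula, with applications to the momentum amplituhedron}, arXiv:2112.02061.

\bibitem[Wi]{Wi} L.~K.~Williams, \emph{Shelling totally nonnegative flag varieties}, J. Reine Angew. Math. 609 (2007), 1--21.

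\end{thebibliography}
\end{document}
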